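\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,xspace,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MSR}{\textsc{MinSumRadius}\xspace}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\RR}{\mathbb{R}}

\title{Cutting with Circles: A Short Proof for\\ Sum-of-Radii Clustering with Few Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-\MSR problem, $n$ points are to be covered by $k$ balls of least total radius. Abrahamsen, de Berg, Meijer, Nusser and Theocharous [SoCG~'24] solved the planar problem in expected time $\Oh(n\log^2 n\log^2\log n)$ for $k=2$ and $\Oh(n^2\log^2 n\log^2\log n)$ for $k=3$, and the case $k=2$ in subquadratic time in every constant dimension. Da Fonseca and Gerard recently shortened the proof and extended it to every fixed $k$. Both works cut an optimal solution with a hyperplane.

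We obtain all of these bounds more simply by cutting with a sphere. Unless a single ball is optimal, an optimal solution is split by a sphere centered at one of the points that define the minimum enclosing ball of the input. The proof consists of the triangle inequality and the expansion of a square. It has no case analysis, and it is the same for every $k$, every dimension and every norm.
\end{abstract}

\section{Introduction}

A geometric clustering problem assigns a size to each group of points and asks for a partition in which the groups are small overall. In $k$-\MSR there are $k$ groups, the size of a group is the radius of its minimum enclosing ball, and the sizes are added. For fixed $k$, an exact algorithm can guess a cut between the clusters and solve the two sides independently. Its speed then depends on how few cuts it has to try.

For two clusters in the plane, Eppstein~\cite{Epp} obtained near-quadratic time by trying quadratically many cuts. Abrahamsen, de Berg, Meijer, Nusser and Theocharous~\cite{ABMNT} showed that linearly many suffice: the cut can be taken orthogonal to a line joining the center of the minimum enclosing ball to one of its defining points. They give separate proofs for two disks, for two balls in $\RR^d$, and for three disks. The last of these is a trigonometric case analysis.

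The simplest previous proof that we know is due to da Fonseca and Gerard~\cite{FG}, and it covers all $k$ and $d$. They show that the center of the minimum enclosing ball lies in the convex hull of its defining points. They then prove an inequality of Goodman and Goodman~\cite{GG} on systems of intervals by integration, deduce a lemma on projections of balls, and apply that lemma to the normalized instance to find the hyperplane.

\paragraph*{Our results}
We reprove the three running-time theorems of~\cite{ABMNT} with unchanged bounds (Theorems~\ref{thm:two}, \ref{thm:dim} and~\ref{thm:three}), together with their extension to fixed $k$ from~\cite{FG}. The contribution is the proof; the bounds are not new.

The algorithms use a cut only to order the points, so there is no reason for the cut to be flat. We order the points by their \emph{distance from} a defining point. The whole structural argument then becomes the proof of Lemma~\ref{lem:cut}. All it needs to know about the defining points is that no smaller ball covers them. The convex-hull property, the directions, the normalization, the projections and the separate lemma on intervals all drop out. We import only the two subroutines for minimum enclosing balls that both earlier proofs also use.

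Several ingredients are borrowed. Averaging the centers of balls with their radii as weights is the idea of Goodman and Goodman~\cite{GG}, and our inequality~\eqref{eq:main} is a version of their interval inequality for distances. Da Fonseca and Gerard~\cite{FG} brought this average to the present problem, and the recursion in Section~\ref{sec:three} is theirs. The scan over a sorted order comes from~\cite{ABMNT}. Our step is to compare the average directly with a defining point, through the triangle inequality.

Section~\ref{sec:two} treats two clusters and contains the proof of the lemma. Section~\ref{sec:three} treats three or more, and Section~\ref{sec:conclusion} concludes.

\paragraph*{Other related work}
Cuts by balls are familiar in general metric spaces. Gibson et al.~\cite{GKKPV} use random ones for the sum of radii. Closer to our work, Grandoni, Gupta and Yadav~\cite{GGY} minimize the sum of \emph{diameters} by cutting with balls around an endpoint of a diametral pair. There a cut exists because the clusters are too short to cover the range of distances. For radii, that reasoning applies only when the cost is below half the diameter of the input, which can be less than its radius.

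The theorem of Goodman and Goodman says that balls which no hyperplane separates fit into one ball whose radius is the sum of theirs. Bezdek and L\'angi~\cite{BL} extended it to arbitrary norms; see also Akopyan, Balitskiy and Grigorev~\cite{ABG}.

\section{Preliminaries}

Throughout, $P$ is a set of $n$ points in $\RR^d$, where $d\ge2$ is a constant. For a finite set $X$, let $r(X)$ be the least radius of a closed ball containing $X$, with $r(\emptyset)=0$.

\begin{definition}[$k$-\MSR]
A \emph{$k$-clustering} of $P$ is a partition into $k$ possibly empty \emph{clusters} $C_1,\dots,C_k$. Its \emph{cost} is $r(C_1)+\dots+r(C_k)$. The task is to find a $k$-clustering of least cost.
\end{definition}

The \emph{trivial} clustering has $P$ as its only non-empty cluster. A \emph{basis} of $P$ is a subset $Q$ with $|Q|\le d+1$ and $r(Q)=r(P)$. As in~\cite{ABMNT,FG}, we work on the real RAM and compare sums of radii in constant time. We use two known subroutines, neither of which concerns clustering.

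\begin{lemma}[\cite{Meg,CM}]\label{lem:basis}
The radius $r(P)$ and a basis of $P$ can be computed deterministically in $\Oh(n)$ time.
\end{lemma}

\begin{lemma}[\cite{Epp,AM}]\label{lem:prefix}
For any sequence $p_1,\dots,p_n$ of points in $\RR^d$, the $n$ radii $r(\{p_1,\dots,p_i\})$ can be computed in total time $\Oh(M(n))$, where
\begin{itemize}
\item for $d=2$, $M(n)=n\log^2n\log^2\log n$ in expectation, or $M(n)=n\log^4n$ in the worst case;
\item for $d\ge3$, $M(n)=n^{2-1/(\lceil d/2\rceil+1)+\varepsilon}$ for any fixed $\varepsilon>0$.
\end{itemize}
\end{lemma}

Lemma~\ref{lem:prefix} amounts to $n$ insertions into the data structure for minimum enclosing balls of Eppstein~\cite{Epp} (for $d=2$) or of Agarwal and Matou\v{s}ek~\cite{AM} (for $d\ge3$). Both allow the points to arrive in any order.

\section{Near-linear time for 2-\MSR}\label{sec:two}

We begin with the main theorem of~\cite{ABMNT}.

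\begin{theorem}\label{thm:two}
Planar $2$-\MSR on $n$ points can be solved in $\Oh(n\log^2n\log^2\log n)$ expected time, and in $\Oh(n\log^4n)$ worst-case time.
\end{theorem}

\subsection{Algorithm}\label{sec:alg}

The algorithm rests on the following lemma, which holds for all $k$ and $d$ and is proved in Section~\ref{sec:cuts}.

\begin{lemma}\label{lem:cut}
Let $Q$ be a basis of $P$, and consider a clustering of $P$ of cost less than $r(P)$. Then there are $q\in Q$ and $t\ge0$ such that
\[
A=\{p\in P:\|p-q\|\le t\}
\]
is a union of clusters and $A\ne P$.
\end{lemma}

Note that $A$ contains $q$, so both $A$ and $P\setminus A$ are non-empty.

\begin{algorithm}[ht]
\caption{Two clusters.}\label{alg:two}
\begin{algorithmic}[1]
\State $Q\gets$ a basis of $P$
\For{each $q\in Q$}
  \State sort $P$ as $p_1,\dots,p_n$ by distance from $q$, breaking ties arbitrarily
  \State compute the radii of all prefixes and all suffixes of this sequence
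\EndFor
\State \Return the cheapest among the trivial clustering and all prefix--suffix pairs
\end{algorithmic}
\end{algorithm}

\paragraph*{Algorithm description.}
A \emph{candidate cut} is a partition of one of the sorted sequences in Algorithm~\ref{alg:two} into a non-empty prefix and the remaining non-empty suffix. There are fewer than $(d+1)n$ candidate cuts. The pair $(A,P\setminus A)$ from Lemma~\ref{lem:cut} is one of them, however ties are broken.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
If the trivial clustering is not optimal, apply Lemma~\ref{lem:cut} to an optimal $2$-clustering. Its two clusters must be $A$ and $P\setminus A$, so Algorithm~\ref{alg:two} considers it. The algorithm uses Lemma~\ref{lem:basis} once. For each of the at most $d+1$ points of $Q$, it sorts and applies Lemma~\ref{lem:prefix} to the sequence and to its reverse. The total time is $\Oh(M(n))$.
\end{proof}

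\subsection{Linearly many cuts suffice}\label{sec:cuts}

\begin{proof}[Proof of Lemma~\ref{lem:cut}]
Let $C_1,\dots,C_m$ be the non-empty clusters. As their cost is less than $r(P)=r(Q)$, we can enclose each $C_j$ in a ball with center $c_j$ and radius $r_j>0$ so that $R=\sum_j r_j<r(Q)$. Put $z=\frac1R\sum_j r_jc_j$. No ball of radius $R$ covers $Q$, so some $q\in Q$ has $\|q-z\|>R$.

Let $\delta_j$ be the distance from $q$ to the nearest point of $C_j$. Number the clusters so that $\delta_1\le\dots\le\delta_m$, and put $t_j=2(r_1+\dots+r_{j-1})$, with $t_1=0$. If $\delta_j\le t_j$ held for all $j$, then the triangle inequality would give $\|q-c_j\|\le t_j+r_j$ and hence
\begin{equation}\label{eq:main}
\|q-z\|\;\le\;\frac1R\sum_j r_j\|q-c_j\|\;\le\;\frac1R\Bigl(2\sum_{i<j}r_ir_j+\sum_j r_j^2\Bigr)\;=\;R,
\end{equation}
contrary to the choice of $q$. So there is a first index $j$ with $\delta_j>t_j$. For $i<j$, every point of $C_i$ is within distance $\delta_i+2r_i\le t_i+2r_i\le t_j$ of $q$. For $i\ge j$, every point of $C_i$ is at distance at least $\delta_j>t_j$ from $q$. Thus $t=t_j$ gives $A=C_1\cup\dots\cup C_{j-1}\ne P$.
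\end{proof}

\subsection{Higher dimensions}

The proof of Theorem~\ref{thm:two} gives the bound $\Oh(M(n))$ for every constant $d$. Substituting the second bound of Lemma~\ref{lem:prefix} yields the following.

\begin{theorem}\label{thm:dim}
For constants $d\ge3$ and $\varepsilon>0$, $2$-\MSR on $n$ points in $\RR^d$ can be solved in $\Oh(n^{2-1/(\lceil d/2\rceil+1)+\varepsilon})$ time.
\end{theorem}

\section{Near-quadratic time for 3-\MSR}\label{sec:three}

Each further cluster costs a factor of $n$. The planar case $k=3$ of the next theorem is due to~\cite{ABMNT}, and the general statement to~\cite{FG}.

\begin{theorem}\label{thm:three}
For constants $k,d\ge2$, $k$-\MSR on $n$ points in $\RR^d$ can be solved in $\Oh(n^{k-2}M(n))$ time. In particular, planar $3$-\MSR can be solved in $\Oh(n^2\log^2n\log^2\log n)$ expected time, and in $\Oh(n^2\log^4n)$ worst-case time.
\end{theorem}

\subsection{Algorithm}

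For $k=1$ we use Lemma~\ref{lem:basis}, for $k=2$ we use Algorithm~\ref{alg:two}, and for $k\ge3$ we use Algorithm~\ref{alg:k}.

\begin{algorithm}[ht]
\caption{Three or more clusters.}\label{alg:k}
\begin{algorithmic}[1]
\For{each candidate cut $(A,B)$ of $P$ and each $a\in\{1,\dots,k-1\}$}
  \State recursively find an optimal $a$-clustering of $A$ and an optimal $(k-a)$-clustering of $B$
  \State combine them into a $k$-clustering of $P$
\EndFor
\State \Return the cheapest among the trivial clustering and these clusterings
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
We use induction on $k$; the case $k=2$ was settled in Section~\ref{sec:two}. Let $k\ge3$. If the trivial clustering is not optimal, Lemma~\ref{lem:cut} gives a candidate cut $(A,B)$ such that $A$ consists of $a$ clusters of an optimal solution and $B$ of the other $k-a$, where $1\le a\le k-1$. For this cut and this $a$, the algorithm finds a clustering that is at least as cheap on each side, and hence optimal. It makes $\Oh(n)$ recursive calls, each with at most $n$ points and at most $k-1$ clusters. Each takes $\Oh(n^{k-3}M(n))$ time, and the bound follows, in the randomized case by linearity of expectation.
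\end{proof}

\subsection{Comparison with straight cuts}

The proofs of the theorems are now complete. We add two remarks on the structural lemmas of~\cite{ABMNT,FG}, neither of which is used above.

\paragraph*{Hyperplanes.}
The same argument also produces flat cuts. Let $D$ be the minimum enclosing ball of $P$, let $c$ be its center, and define $z$ and $R$ as in Section~\ref{sec:cuts}. Some $q\in Q$ on the boundary of $D$ satisfies $\langle z-c,q-c\rangle\le0$, since otherwise moving $c$ slightly towards $z$ would give a smaller ball around $Q$. The function $h(x)=\langle q-x,q-c\rangle/r(P)$ is convex and $1$-Lipschitz, with $h(q)=0$ and $h(z)\ge r(P)>R$. These are the only properties of $x\mapsto\|x-q\|$ used in the second paragraph of the proof of Lemma~\ref{lem:cut}. Hence a hyperplane orthogonal to $q-c$ splits the clusters into two non-empty groups. This recovers \cite[Lemmas~5 and~6]{ABMNT} and \cite[Lemma~4]{FG}.

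\paragraph*{Which cluster is split off.}
For three clusters in the plane, \cite[Lemma~9]{ABMNT} further asserts that the line can be chosen to separate the cluster \emph{containing $q$} from the other two. We do not reprove this, because it can fail. Let $P$ consist of
\[
S=\{(i/10,\,5): i\in\mathbb{Z},\ |i|\le120\},\qquad u=(0,-13),\quad v=(0,-12.9),\quad e=(1,-12.95).
\]
Then $D$ has center $(0,0)$ and radius $13$, and it is defined by $u$ and $(\pm12,5)$. The clustering $S,\{u,v\},\{e\}$ costs $12.05$. We claim that it is the only optimal one.

For a cluster $C$, let $w\le12$ be half the diameter of $C\cap S$, or $0$ if this set is empty. Then $r(C)\ge w$. The three values of $w$ sum to at least $11.9$, as three intervals covering $S$ leave at most two gaps, each of length $0.1$. Any other $3$-clustering has a cluster $C$ contained in none of $S$, $\{u,v\}$, $\{e\}$, and for this cluster $r(C)>w+\frac12$. Indeed, if $C$ misses $S$, it contains two points at distance more than $1$. If $C$ meets $S$, a disk of radius at most $w+\frac12$ around $C\cap S$ has its center within $\sqrt{w+1/4}\le3.5$ of the line $y=5$, so it reaches none of $u,v,e$. The cost therefore exceeds $12.4$, which proves the claim.

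For $q=u$, no horizontal line separates $\{u,v\}$ from $e$. For $q=(\pm12,5)$, the value $\langle q,u\rangle=-65$ lies between the values $-119$ and $169$ that $\langle q,\cdot\rangle$ takes at the ends of $S$, so no line orthogonal to $q$ separates $S$ from $u$. The running-time theorem of~\cite{ABMNT} is unaffected: it suffices to try giving the second disk to either side of the cut, as~\cite{FG} and Algorithm~\ref{alg:k} do.

\section{Conclusion}\label{sec:conclusion}

Sorting by distance from a basis point reduces the structure behind the known bounds for $k$-\MSR with fixed $k$ to the single inequality~\eqref{eq:main}. Since no inner product appears in its proof, Lemma~\ref{lem:cut} holds verbatim in every normed space, for any $Q\subseteq P$ with $r(Q)=r(P)$.

The one substantial tool that remains is Lemma~\ref{lem:prefix}. Algorithm~\ref{alg:two} needs only insertions, in an order known in advance, so a simpler or faster method for that task would carry over to all the bounds here. The question from~\cite{ABMNT} of whether planar $3$-\MSR can be solved in near-linear time is not settled by our argument.

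\end{document}
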